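# Sharp entropy bounds for smart walkers in discrete space

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much the configuration entropy of two walkers on a segment reveals about what they have learned. Peri et al. proposed this entropy as a measure of skill, on numerical grounds. Let $D$ be its drop below the maximum, and let $K$ be the drop in policy entropy, summed over the policy table. For policies with entries bounded away from zero, we prove that $D\le(6+o(1))K$ when one walker learns, and that $D\le(24/\pi+o(1))K$ when both do. The bounds hold uniformly in the length of the segment and require neither reversibility nor a particular training method. Both constants are optimal. As a consequence, the information needed to perform a task grows at least linearly with its difficulty, at a sharp rate. We also show that there is no converse: the policy entropy can be driven close to zero while the stationary distribution stays exactly the same.

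## 1 Introduction

Random walks are the reference against which purposeful motion is judged, whether the moving object is a cell, a robot or a price quote. An agent that has learned something may depart from this reference in two ways. Its choice of moves becomes less random, and its positions become less evenly spread. Only the second effect can be read from a histogram of positions, so it matters how the two are related.

Peri et al. [1] studied this question for two walkers, Alice and Bob, who move on a segment without crossing. Alice is trained by Q-learning against a random Bob, and in a variant both are trained. On eleven cells, the entropy of the stationary distribution, or *configuration entropy*, was seen to fall together with the entropy of the policy table. Their main conclusion is that the former can serve as a proxy for acquired skill and for the complexity of the task. No inequality between the two entropies is proved there.

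Related questions have been studied in control theory. Touchette and Lloyd [2] bounded the entropy that feedback can remove in one step. Todorov [3] measured the cost of control by a Kullback–Leibler divergence. Horowitz, Zhou and England [4] and Pavlichin, Quek and Weissman [5] computed the least power needed to hold a chain at a given distribution. These are costs per step, in which a state counts in proportion to how often it is visited. The policy entropy of [1] instead gives every row of the table the same weight. Como and Fagnani [6] bounded the change in a stationary law when a set of rows is altered, in terms of mixing and entrance times.

The closest analytical precedent is the Moser–Trudinger inequality [7, 8], whose best constant on a domain with corners is set by the smallest angle, as shown by Chang and Yang [9]. It can be combined with the logarithmic estimates known for elliptic equations with square-integrable drift [10, 11]. For a diffusion steered in both coordinates, this leads to the constant $24/\pi$ that appears below. It does not cover lattice chains, whose biases need not be small, and it does not give the right constant when only Alice learns.

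Our contribution is the sharp relation between the two entropies of [1], for one learner and for two. The constant for one learner is $6$, strictly below the Moser–Trudinger value $24/\pi\approx7.64$. To our knowledge it is new even for diffusions.

The paper is organized as follows. Sec. 2 defines the model, and Sec. 3 derives a basic estimate on its stationary law. Sec. 4 states the sharp bounds. Sec. 5 explains what they imply for the measurement of skill, and Sec. 6 discusses their limits. The longer proofs are in Appendices A–C.

## 2 The general model

The segment has $N\ge4$ cells. Let $u$ and $v$ be the distances of Alice and Bob from its right end. As in Sec. 2 of [1], Alice never passes Bob, so the configurations, or *sites*, form the set

$$\mathcal C=\{(u,v)\in\mathbb Z^2:\ 0\le v\le u\le N-1\}.\tag{2.1}$$

We write $s\sim s'$ when two sites differ by at most one in each coordinate. This includes $s=s'$.

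At site $s$ the walkers independently draw increments in $\{-1,0,1\}$ from their policies $\pi_A(\cdot|s)$ and $\pi_B(\cdot|s)$. A walker that would leave the segment stays put. If the two moves would reverse their order, the pair jumps instead to a uniformly chosen $s'\sim s$. This is the equal redistribution of forbidden probability used in [1]. As in the definition of configuration entropy given there, encounters do not stop the motion. We denote the transition probabilities by $P(s,s')$.

Fix $0<\delta<1/3$. The policies are **$\delta$-soft** if all their entries are at least $\delta$. Boltzmann policies with bounded Q-values and a capped inverse temperature are of this kind. The chain is then irreducible, with a unique stationary law $\phi$.

With $H$ the Shannon entropy in nats, define

$$D=\log|\mathcal C|-H(\phi),\qquad K=\sum_{s\in\mathcal C}k(s),\tag{2.2}$$

$$k(s)=\big[\log3-H(\pi_A(\cdot|s))\big]+\big[\log3-H(\pi_B(\cdot|s))\big].$$

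We call $K$ the *policy information*. There are two cases:

- **One learner.** Bob's policy is uniform. We set $\gamma=6$.
- **Two learners.** Both policies are arbitrary. We set $\gamma=24/\pi$.

For one learner, the policy entropy of [1] is $S_S=1-K/(|\mathcal C|\log3)$. We normalize the configuration entropy as $S_T=H(\phi)/\log|\mathcal C|$, so that both lie in $[0,1]$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\delta$ and on an accuracy parameter $\varepsilon$, never on $N$ or on the policies.

## 3 Mathematical setting: perturbing two random walkers

For $s,s'\in\mathcal C$, let $A(s,s')$ be the probability that two random walkers who ignore each other go from $s$ to $s'$ in one step. This matrix is symmetric. It is at least $1/9$ when $s\sim s'$ and vanishes otherwise. Put $m(s)=\sum_{s'\in\mathcal C}A(s,s')$, which lies in $[2/3,1]$.

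Let $P_0$ be the chain of Sec. 2 with uniform policies. Then $P_0(s,s')=A(s,s')/m(s)$, except at the four sites $(0,0)$, $(1,0)$, $(N-1,N-2)$ and $(N-1,N-1)$. Indeed, if $u-v\ge2$ no move is forbidden. If $u-v\le1$ and neither walker is at an end, both sides are uniform on $\{s':s'\sim s\}$.

The effect of learning is measured by

$$\eta(s,s')=m(s)P(s,s')-A(s,s'),\qquad|\eta|(s)=\sum_{s'}|\eta(s,s')|.$$

The next site is a randomized function of the two actions, and this function does not depend on the policies. Pinsker's inequality [12] therefore gives $|\eta|(s)^2\le2k(s)$ away from the four exceptional sites. At those sites $|\eta|\le2$. Hence

$$\sum_s|\eta|(s)^2\le2K+16.\tag{3.1}$$

Call a site *interior* if its eight lattice neighbours lie in $\mathcal C$, and an *edge site* otherwise. At an interior site, $\mu(s)=\sum_{s'}\eta(s,s')(s'-s)$ is the pair of mean actions, and

$$|\mu(s)|^2\le\tfrac43k(s).\tag{3.2}$$

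To see this, note that $(1+2\cosh x)/3\le e^{x^2/3}$, by comparison of power series. By the Gibbs variational inequality, an action distribution with mean $\bar a$ has divergence at least $x\bar a-x^2/3$ from the uniform one. Take $x=3\bar a/2$ and add over the two walkers.

Now set $\psi=\phi/m$ and $V=\log\psi$. Stationarity says that, for every function $g$ on $\mathcal C$,

$$\sum_{s,s'}\psi(s)\,[A(s,s')+\eta(s,s')]\,[g(s')-g(s)]=0.\tag{3.3}$$

It also gives $\phi(s')\ge\delta^2\phi(s)$ for $s\sim s'$, so that

$$|V(s)-V(s')|\le\Lambda:=\log\frac3{2\delta^2}\qquad(s\sim s').\tag{3.4}$$

Define $\mathcal E(s)=\sum_{s'\sim s}(V(s)-V(s'))^2$. Taking $g=1/\psi$ in (3.3) and using the symmetry of $A$, we get

$$\sum_{s,s'}A(s,s')\big[\cosh(V(s)-V(s'))-1\big]=-\sum_{s,s'}\eta(s,s')\big[e^{V(s)-V(s')}-1\big].$$

The left side is at least $\frac1{18}\sum_s\mathcal E(s)$. The right side is at most $e^\Lambda\sum_s|\eta|(s)\sqrt{\mathcal E(s)}$. By Cauchy–Schwarz and (3.1),

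$$\sum_s\big[\mathcal E(s)+|\eta|(s)^2\big]\le C(K+1),\tag{3.5}$$

where $C$ depends only on $\delta$. This is a lattice form of the logarithmic estimates of [10, 11].

Finally, let $T$ be the closed triangle spanned by $\mathcal C$. Cut each unit square along the direction $(1,1)$ and extend $V$ affinely to the resulting mesh triangles. The extension is $\sqrt2\Lambda$-Lipschitz, and

$$\int_T|\nabla V|^2\le\sum_s\mathcal E(s)\le C(K+1).\tag{3.6}$$

## 4 The case of smart walkers

### 4.1 The sharp bounds

**Theorem 1.** *Let $\gamma=6$ for one learner and $\gamma=24/\pi$ for two. For every $\delta\in(0,1/3)$ and $\varepsilon\in(0,1)$ there is a constant $C$ such that the following hold for all $N$.*

*(a) All $\delta$-soft policies satisfy*

$$D\le(\gamma+\varepsilon)K+C.\tag{4.1}$$

*(b) For every $0\le D_0\le\log|\mathcal C|-C$ there are $\delta$-soft policies with*

$$D\ge D_0,\qquad K\le\frac{D_0}{\gamma-\varepsilon}+C.\tag{4.2}$$

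Part (a) is proved in Appendix A and part (b) in Appendix B. Thus, to leading order, lowering the configuration entropy by $D$ nats requires exactly $D/6$ nats of policy information from a lone learner, and $\pi D/24$ from a pair. The constants do not depend on $\delta$.

Some softness assumption is needed. Suppose that both walkers stay put with probability close to one at a single site and move at random elsewhere. Then $K\le2\log3$, while $D$ is close to $\log|\mathcal C|$.

### 4.2 Where the constants come from

This subsection is only a guide to the proof. On large scales, and for weak biases, the stationary density obeys $\nabla\cdot(\nabla e^V-b\,e^V)=0$. Here $b=3\mu$, and $K\approx\frac1{12}\int|b|^2$.

Holding the pair within distance $\ell$ of the corner $(0,0)$ gives $D\approx2\log(N/\ell)$. It requires a density that decays as the inverse square of the distance. Two learners achieve this with the radial drift $b(p)=-2p/|p|^2$, for which $\int|b|^2\approx\pi\log(N/\ell)$. Alice alone achieves it with $b=(-2/u,0)$, by herding Bob against the right end, and then $\int|b|^2\approx4\log(N/\ell)$.

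The work is to show that no other strategy does better, including those with circulating currents or with strong biases at isolated sites. For one learner the key step is to test the stationary equation against $(1+v^2/u^2)e^{-V}$, which produces the sum of squares (A.6).

## 5 Configuration entropy as a measure of skill

Theorem 1 turns the link with task complexity suggested in [1] into an inequality. Let a task assign a score $y(s)\in[0,1]$ to each configuration. Let $y_0>0$ be its uniform average and $\bar y$ its average under $\phi$. We call $\log(1/y_0)$ the *difficulty* of the task.

**Corollary.** *All $\delta$-soft policies satisfy*

$$K\ge\frac{\bar y\,\log(1/y_0)-C}{\gamma+\varepsilon}.\tag{5.1}$$

*The constant $\gamma$ is optimal. For the task $y=\mathbf 1\{u<n\}$, with $C\le n\le N$, there are $\delta$-soft policies with $\bar y\ge1-\varepsilon$ and $K\le\log(1/y_0)/(\gamma-\varepsilon)+C$.*

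*Proof.* $D$ is the divergence of $\phi$ from the uniform law. Apply the data processing inequality [12] to a coin with success probability $y(s)$. This gives $D\ge\bar y\log(1/y_0)-\log2$, and (5.1) follows from (4.1).

For the second claim, take the policies of Appendix B with $\ell=n/M$. By (B.5) and Markov's inequality, $1-\bar y\le CM^{-\alpha}$, which is at most $\varepsilon$ for a large constant $M$. The bound on $K$ follows from (B.2), because $\log(1/y_0)=2\log(N/n)+O(1)$. ∎

A low configuration entropy therefore certifies learning. A high one does not exclude it, as the next result shows.

**Theorem 2.** *Consider one learner.*

*(a) Every $\delta$-soft policy $\pi_0$ begins a continuous family $\pi_\lambda$, $0\le\lambda<1$, of $(1-\lambda)\delta$-soft policies that all have the same stationary law. If $N\to\infty$ with $\delta$ fixed and $K(\pi_0)=o(N^2)$, then*

$$S_S(\pi_\lambda)\longrightarrow\frac1{\log3}\,H\Big(\frac{1-\lambda}3,\frac{1+2\lambda}3,\frac{1-\lambda}3\Big).\tag{5.2}$$

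*(b) Every point of $[0,1]^2$ is the limit of $(S_T,S_S)$ along some sequence of policies with $N\to\infty$.*

The proof is in Appendix C. Together, the two theorems describe the attainable pairs $(D,K)$ for one learner. At a given large $D$, the information $K$ cannot be below $(1-o(1))D/6$. It can take every value from about $D/6$ up to nearly the capacity $|\mathcal C|\log3$ of the table.

In particular, $K$ of order $\log N$ is enough to bring $H(\phi)$ down to a constant, although then $S_S=1-O(N^{-2}\log N)$. At the other extreme, $S_S$ can be close to zero while $\phi$ is exactly the law of the untrained pair.

## 6 Conclusions

In the model of [1], configuration entropy gives a lower bound on policy information, with the optimal constant $6$ for one learner and $24/\pi$ for two. It gives no matching upper bound, and neither does any other statistic of the stationary law. The correlation reported in [1] is compatible with these results, but it is a feature of the policies reached in those training runs and not of all policies.

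The additive constant in (4.1) comes from a compactness argument and is not explicit, so we make no numerical prediction at $N=11$. We also make no claim about the chess experiment of [1]. The proof relies on the configuration space being two-dimensional, and the corresponding question for three or more walkers is left open.

## Appendix A. Proof of the upper bound

We use the Poincaré, trace and Rellich theorems, and Trudinger's inequality [7] in the following form. For a bounded connected Lipschitz domain $U\subset\mathbb R^2$ there are constants $c_U,C_U>0$, invariant under dilations, such that

$$\frac1{|U|}\int_U\exp\Big(c_U\frac{(w-\bar w)^2}{\|\nabla w\|_{L^2(U)}^2}\Big)\le C_U\tag{A.1}$$

for every nonconstant $w\in H^1(U)$ with mean $\bar w$.

### A.1 An inequality on a cone

Near any of its points, $T$ looks like one of seven cones $\Gamma$: the plane, three half-planes, or three sectors of openings $\pi/4$, $\pi/2$ and $\pi/4$. Write $\Gamma(r,r')=\{p\in\Gamma:r<|p|<r'\}$.

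Put $\kappa=24/\gamma$, so that $\kappa=4$ for one learner and $\kappa=\pi$ for two. Let $\Pi$ be the projection onto the first coordinate for one learner, and the identity for two.

**Lemma 1.** *Let $R\ge8$ and $\Omega=\Gamma(1,2R)$. Suppose that $V\in H^1(\Omega)$ and $b=\Pi b\in L^2(\Omega;\mathbb R^2)$ satisfy*

$$\int_\Omega e^V(\nabla V-b)\cdot\nabla g=0\quad\text{for all }g\in C_c^\infty(\{1<|p|<R\}).\tag{A.2}$$

*Let $M(r)$ be the average of $V$ over $\Gamma(r,2r)$. Then, with an absolute constant $C_0$,*

$$M(1)-M(R)\le\frac1\kappa\int_\Omega|b|^2+\log R+C_0\big(1+\|\nabla V\|_2\big).$$

The test functions need not vanish on the sides of the cone, so (A.2) includes the reflecting boundary condition.

*Proof. Step 1: an identity.* We show that, for every test function $f$ as in (A.2),

$$\int_\Omega\big(f|\nabla V|^2-\nabla f\cdot\nabla V\big)=\int_\Omega b\cdot(f\nabla V-\nabla f).\tag{A.3}$$

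Extend $V$ to $H^1(\mathbb R^2)$ and let $V_\rho$ be its mollification at radius $\rho$. Taking $g=fe^{-V_\rho}$ gives

$$\int_\Omega e^{V-V_\rho}(\nabla V-b)\cdot(\nabla f-f\nabla V_\rho)=0.$$

Tile the plane by squares $S$ of side $\rho$. Let $S^*$ be the concentric square of side $3\rho$, and put $\epsilon_S=\|\nabla V\|_{L^2(S^*)}$. Then $\sum_S\epsilon_S^2\le9\|\nabla V\|_{L^2(\mathbb R^2)}^2$, and $\max_S\epsilon_S\to0$ as $\rho\to0$.

On $S$ we have $|\nabla V_\rho|\le C\epsilon_S/\rho$, and $V_\rho$ is within $C\epsilon_S$ of the mean of $V$ over $S^*$. For small $\rho$, (A.1) therefore gives $\int_S(e^{V-V_\rho}-1)^2\le C\rho^2\epsilon_S^2$. Hence

$$\int(e^{V-V_\rho}-1)^2\big(1+|\nabla V_\rho|^2\big)\le C\sum_S\epsilon_S^2(\rho^2+\epsilon_S^2)\longrightarrow0.$$

Since $\nabla V_\rho\to\nabla V$ in $L^2$, we obtain (A.3).

For any vector $w$ we have $|b|^2\ge2b\cdot w-|\Pi w|^2$. With $w=f\nabla V-\nabla f$, (A.3) yields

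$$\int_\Omega|b|^2\ge\int_\Omega\mathcal Q_f(\nabla V),\qquad\mathcal Q_f(\xi)=2f|\xi|^2-2\nabla f\cdot\xi-|\Pi(f\xi-\nabla f)|^2.\tag{A.4}$$

*Step 2: a pointwise bound.* Let $\theta$ be the polar angle. For each cone we give a smooth function $f_0(\theta)\in[1,2]$, a field $F=\omega(\theta)p/|p|^2$ and a function $h=\omega_1(\theta)/|p|^2$ such that

$$\mathcal Q_{f_0}(\xi)+\kappa F\cdot\xi+\kappa h\ge0\ \text{ for all }\xi,\qquad\int\omega\,d\theta=1,\qquad\int\omega_1\,d\theta\le1.\tag{A.5}$$

The weights $\omega$ and $\omega_1$ are bounded and nonnegative. Coordinates $p=(u,v)$ are measured from the apex.

(i) *The opening $\Theta$ satisfies $4\Theta\ge\kappa$.* This covers all cones for two learners. For one learner it covers all but the two acute corners. Take $f_0=1$, $F=p/(\Theta|p|^2)$ and $h=\kappa|F|^2/4$. Since $\mathcal Q_1(\xi)\ge|\xi|^2$, the first expression in (A.5) is at least $|\xi+\kappa F/2|^2$. Also $\int\omega_1\,d\theta=\kappa/(4\Theta)\le1$.

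(ii) *One learner, corner at the left end.* The cone is $\{v<u<0\}$. Take $f_0=1$, $F=p/v^2$ and $h=(u^2+v^2/2)/v^4$. Then $\mathcal Q_1(\xi)=\xi_1^2+2\xi_2^2$, and

$$\mathcal Q_1(\xi)+4F\cdot\xi+4h=(\xi_1+2F_1)^2+2(\xi_2+F_2)^2.$$

With $t=u/v$ we have $|d\theta|=dt/(1+t^2)$. So $\int\omega\,d\theta=1$ and $\int\omega_1\,d\theta=\int_0^1(t^2+\frac12)\,dt=\frac56$.

(iii) *One learner, corner at the right end.* The cone is $\{0<v<u\}$. Put $t=v/u$ and take $f_0=1+t^2$, $F=p/u^2$ and $h=1/u^2$. Both angular integrals equal $1$. Since $\nabla f_0=(-2t^2/u,\,2t/u)$,

$$\mathcal Q_{f_0}(\xi)=(1-t^4)\xi_1^2+2(1+t^2)\xi_2^2-\frac{4t^4}u\xi_1-\frac{4t}u\xi_2-\frac{4t^4}{u^2}.$$

Therefore

$$\mathcal Q_{f_0}(\xi)+4F\cdot\xi+4h=(1-t^4)\Big(\xi_1+\frac2u\Big)^2+2(1+t^2)\xi_2^2\ge0.\tag{A.6}$$

*Step 3: integration.* Let $\chi$ be a smooth radial cutoff with values in $[0,1]$, supported in $\{1<|p|<R\}$. Choose it equal to $1$ on $\{2\le|p|\le R/2\}$, with $|\nabla\chi|\le C/|p|$. Use (A.4) with $f=\chi f_0$.

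Because $0\le f\le2$, the part of $\mathcal Q_f$ quadratic in $\xi$ is nonnegative. Hence $\mathcal Q_f(\xi)\ge-C(|\xi|/|p|+|p|^{-2})$. The regions $\Gamma(1,2)$ and $\Gamma(R/2,R)$ thus contribute at least $-C(1+\|\nabla V\|_2)$.

By (A.5), in polar coordinates, the region $\Gamma(2,R/2)$ contributes at least

$$\kappa\int\omega(\theta)\big[V(2,\theta)-V(R/2,\theta)\big]\,d\theta-\kappa\log R.$$

The two weighted means differ from $M(1)$ and $M(R)$ by at most $C\|\nabla V\|_2$. This follows from the trace and Poincaré inequalities on $\Gamma(1,2)$ and $\Gamma(R/2,2R)$. By scale invariance, no constant depends on $R$. ∎

### A.2 One annulus of the lattice

We return to the function $V$ of Sec. 3. Given $R$, call $(z,r)$ *regular* if, inside the disc $B(z,4Rr)$, the triangle $T$ coincides with one of the seven cones placed at $z$. Let $M(z,r)$ be the average of $V$ over $T\cap\{r<|p-z|<2r\}$, and set

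$$K(z,r)=\sum_{r\le|s-z|<Rr}k(s),\qquad L(z,r)=\sum_{r/2\le|s-z|<4Rr}\big[\mathcal E(s)+|\eta|(s)^2\big].$$

**Lemma 2.** *For every $\varepsilon\in(0,1)$ there are $R\ge8$ and $r_0\ge1$, depending only on $\delta$ and $\varepsilon$, such that every regular $(z,r)$ with $r\ge r_0$ satisfies*

$$M(z,r)-M(z,Rr)\le\frac\gamma2K(z,r)+(1+\varepsilon)\log R+\varepsilon L(z,r).\tag{A.7}$$

*Proof.* Choose $R$ so that $C_0(1+x)\le\varepsilon x^2+\frac\varepsilon2\log R$ for all $x\ge0$. Suppose that (A.7) fails along a sequence of lattices, $\delta$-soft policies and regular pairs $(z_n,r_n)$ with $r_n\to\infty$. We may assume that the cone $\Gamma$ is always the same. Write $K_n$ and $L_n$ for the two sums, and put

$$V_n(p)=V(z_n+r_np)-M(z_n,r_n),\qquad p\in\Omega=\Gamma(1,2R).$$

*Compactness.* We have $\|\nabla V_n\|_2^2\le L_n$. By Poincaré's inequality, the left side of (A.7) is at most $C_R\sqrt{L_n}$. The failure of (A.7) then forces $L_n$ and $K_n$ to be bounded.

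Along a subsequence, $V_n\to V_\infty$ weakly in $H^1(\Omega)$ and almost everywhere. By (A.1), $e^{V_n}\to e^{V_\infty}$ in every $L^q$ with $q<\infty$.

Attach to each site $s$ the square of side $1/r_n$ centred at $p_s=(s-z_n)/r_n$, and regard lattice functions as constant on these squares. Fix a test function $g$ as in (A.2). The following statements refer to a neighbourhood of its support.

The functions $r_n\sqrt{\mathcal E}$ and $r_n|\eta|$ are bounded in $L^2$, and the squares of edge sites have total area $O(1/r_n)$. Put $\psi_n(s)=e^{V_n(p_s)}$. By (3.4), $\psi_n$ is bounded in every $L^q$. On interior squares it differs from $e^{V_n}$ by at most $C\psi_n\sqrt{\mathcal E}$. Thus $\psi_n\to e^{V_\infty}$ on $\Gamma$ in every $L^q$.

*The limiting equation.* With $g_n(s)=g(p_s)$, equation (3.3) reads

$$\frac12\sum_{s,s'}A(s,s')[\psi_n(s')-\psi_n(s)][g_n(s')-g_n(s)]=\sum_{s,s'}\psi_n(s)\eta(s,s')[g_n(s')-g_n(s)].\tag{A.8}$$

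For $j\in\{-1,0,1\}^2$, the difference quotients $r_n[\psi_n(s+j)-\psi_n(s)]$ are bounded by $C\psi_nr_n\sqrt{\mathcal E}$, hence bounded in $L^{3/2}$. So the edge sites contribute nothing in the limit. On interior sites these quotients converge weakly to $j\cdot\nabla e^{V_\infty}$, as summation by parts shows. There $A=1/9$, and $\sum_jj\otimes j$ is six times the identity. The left side of (A.8) therefore tends to

$$\frac13\int_\Omega e^{V_\infty}\nabla V_\infty\cdot\nabla g.$$

Define $b_n=3r_n\mu$ on interior sites with $1\le|p_s|<R$, and $b_n=0$ elsewhere. Then $b_n=\Pi b_n$, and (3.2) gives $\|b_n\|_2^2\le12K_n$. Pass to a weak limit $b$.

Expand $g$ to first order on the right side of (A.8). The remainder is at most $C\int\psi_n|\eta|=O(1/r_n)$. The edge sites contribute at most $C\|\psi_n\mathbf 1_{\rm edge}\|_2\,\|r_n|\eta|\|_2$, which tends to zero. What is left is $\frac13\int\psi_nb_n\cdot\nabla g+o(1)$, which tends to $\frac13\int e^{V_\infty}b\cdot\nabla g$.

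*Conclusion.* The pair $(V_\infty,b)$ satisfies (A.2). Apply Lemma 1, weak lower semicontinuity and the identity $12/\kappa=\gamma/2$. The left side of (A.7) converges to a limit that is at most

$$\frac\gamma2\liminf K_n+\Big(1+\frac\varepsilon2\Big)\log R+\varepsilon\liminf L_n.$$

This contradicts the failure of (A.7). ∎

### A.3 Joining the annuli

Let $\langle V\rangle_{z,r}$ be the average of $V$ over $T\cap B(z,r)$, and let $\langle V\rangle$ be its average over $T$.

**Lemma 3.** *For every $\varepsilon\in(0,1)$, $z\in T$ and $0<r\le N$,*

$$\langle V\rangle_{z,r}-\langle V\rangle\le\Big(\frac\gamma2+\varepsilon\Big)K+(1+\varepsilon)\log\frac Nr+C.$$

*Proof.* Since $V$ is Lipschitz, we may assume $r\ge1$. Put $z_1=z$. Let $z_2$ be a nearest point of $\partial T$, and let $z_3$ be a corner nearest to $z_2$. Set $d_1=|z_1-z_2|$ and $d_2=|z_2-z_3|$. Consider the three windows of radii

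$$I_1=[0,d_1],\qquad I_2=[2d_1,\,d_2/2],\qquad I_3=[2d_1+2d_2,\,N/2],$$

each intersected with $[\max(r,r_0),N]$. Some may be empty. They have three properties.

- For $\rho\in I_i$, the triangle coincides inside $B(z_i,\rho)$ with a cone of apex $z_i$, and $|z-z_i|\le\rho/2$.
- The annuli $\{p:|p-z_i|\in I_i\}$ have disjoint interiors.
- The part of $[r,N]$ outside the windows has bounded logarithmic length. It is covered by $[1,r_0]$, $[d_1,2d_1]$, $[N/2,N]$ and the interval $[\max(2d_1,d_2/2),\,2d_1+2d_2]$, whose endpoints have ratio at most $5$.

In each window $I_i$, start from its lowest radius $\rho$ and apply Lemma 2 to $(z_i,\rho),(z_i,R\rho),\dots$. Continue as long as $4R$ times the current radius lies in the window, and add the inequalities.

The terms $K(z_i,\cdot)$ involve disjoint sets of sites, so their sum is at most $K$. The terms $\log R$ add up to at most $\log(N/r)$. Each site enters at most six of the terms $L(z_i,\cdot)$. By (3.5), their sum is at most $C_1(K+1)$, where $C_1$ depends only on $\delta$.

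At most four gaps remain between the radii $r$ and $N$, each of bounded logarithmic length. Across a gap we compare averages over two subsets of a convex set $T\cap B(z,C\rho)$, both of area at least $c\rho^2$. By Poincaré's inequality and (3.6), they differ by at most $C\sqrt{K+1}$. Altogether,

$$\langle V\rangle_{z,r}-\langle V\rangle\le\frac\gamma2K+(1+\varepsilon)\log\frac Nr+\varepsilon C_1(K+1)+C\sqrt{K+1}.$$

Use $C\sqrt{K+1}\le\varepsilon K+C'$ and rename $\varepsilon$. ∎

### A.4 From averages to entropy

We may assume $\varepsilon\le1/3$. Put $W=V+\log|\mathcal C|$. Since $m\le1$, we have $D\le\sum_s\phi(s)W(s)$. Jensen's inequality and (3.4) give $\langle W\rangle\le\log\langle e^W\rangle\le C$.

For an integer $\tau\ge0$, let $w_\tau$ be the $\phi$-mass of the sites with $\tau\le W<\tau+1$. Suppose that $w_\tau>0$. There are at least $w_\tau e^{-\tau-1}|\mathcal C|$ such sites. By (3.4), the set $U=\{p\in T:W(p)\ge\tau-\Lambda\}$ contains every mesh triangle that touches them. Hence

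$$|U|\ge c\,w_\tau e^{-\tau}N^2.$$

For $r\le N$, every set $T\cap B(p,r)$ with $p\in T$ has area at least $cr^2$. By convexity of $T$,

$$\int_{T\cap(T-x)}|W(p+x)-W(p)|^2\,dp\le|x|^2\int_T|\nabla W|^2.$$

Averaging over $|x|<r$ and using (3.6), we get

$$\int_T\big(W(p)-\langle W\rangle_{p,r}\big)^2\,dp\le Cr^2(K+1).$$

Choose $r^2=c'w_\tau e^{-\tau}N^2/(K+1)$, with the constant $c'\le1$ so small that the right side is less than $|U|$. Then some $z\in U$ has $\langle W\rangle_{z,r}\ge\tau-\Lambda-1$. Lemma 3 gives

$$\tau\le\Big(\frac\gamma2+\varepsilon\Big)K+\frac{1+\varepsilon}2\Big[\tau+\log\frac1{w_\tau}+\log(K+1)\Big]+C.$$

Absorbing $\log(K+1)$ and rearranging,

$$w_\tau\le\exp\Big(-\frac{1-\varepsilon}{1+\varepsilon}(\tau-\tau_0)\Big),\qquad\tau_0=\frac{(\gamma+3\varepsilon)K+C}{1-\varepsilon}.$$

Consequently

$$D\le\tau_0+1+\sum_{\tau\ge\tau_0}(\tau+1-\tau_0)\,e^{-(\tau-\tau_0)/2}\le\tau_0+C.$$

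Renaming $\varepsilon$ proves Theorem 1(a). ∎

*Remark.* One could also read [1] as forbidding only direct swaps, so that the walkers can pass each other by first sharing a cell. Inequality (4.1) holds under that reading too. The triangle becomes a square, the swaps are removed from $A$ and from the relation $\sim$, and sites with $|u-v|=1$ count as edge sites. All cones then have opening at least $\pi/2$, so case (i) applies with $\kappa=2\pi$. The same proof gives (4.1) with the smaller constant $12/\pi$. Our optimality claims concern the ordered model (2.1).

## Appendix B. Policies that attain the bound

Choose $\alpha\in(0,1)$ with $(1+\alpha)^2/\gamma\le1/(\gamma-\varepsilon)$, and set $\nu=2+2\alpha$. Let $\ell_0\le\ell\le N$, where $\ell_0$ is a large constant. At $p=(u,v)$, put $b=0$ if $u<\ell$. If $u\ge\ell$, put

$$b=-\nu\,(1/u,\,0)\quad\text{(one learner)},\qquad b=-\nu\,p/|p|^2\quad\text{(two learners)}.$$

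Define the policies

$$\pi_A(a|s)=\frac13+\frac{a\,b_1(s)}6,\qquad\pi_B(a|s)=\frac13+\frac{a\,b_2(s)}6.\tag{B.1}$$

They are $\delta$-soft when $\ell_0$ is large. The mean action is $b/3$, and each action has second moment $2/3$.

**Policy information.** Taylor expansion gives $k=|b|^2/12+O(|b|^3)$. For $u\ge\ell$, the sum of $|b|^2$ over $0\le v\le u$ equals $\nu^2/u$ for one learner and $\pi\nu^2/(4u)$ for two, up to $O(u^{-2})$. In both cases,

$$K\le\frac{2(1+\alpha)^2}\gamma\log\frac N\ell+C.\tag{B.2}$$

**A Lyapunov function.** We use the Foster–Lyapunov method [13]. For a small $\zeta>0$, let

$$G=q^{1+\alpha/2},\qquad q=u^2+v^2-\zeta v(u-v).$$

Where $u\ge\ell$ we have $b\cdot p=-\nu$. For $\zeta=0$ this gives $\nabla^2G+b\cdot\nabla G=-\alpha(2+\alpha)|p|^\alpha$. By homogeneity and continuity, the same expression is at most $-\alpha|p|^\alpha$ for small $\zeta$. At interior sites with $u\ge\ell$, Taylor expansion then yields

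$$PG-G=\tfrac13\big(\nabla^2G+b\cdot\nabla G\big)+O(|p|^{\alpha-1})\le-c|p|^\alpha.\tag{B.3}$$

At interior sites with $u<\ell$, it gives $PG-G\le C\ell^\alpha$.

At an edge site far from the origin, the mean displacement under $P$ is that under $P_0$, up to $O(1/|p|)$. We take its scalar product with $\nabla q=(2u-\zeta v,\ 2v-\zeta u+2\zeta v)$.

| Edge sites | Mean displacement under $P_0$ | Product with $\nabla q$ |
|---|---|---|
| $v=0$ | $(0,\frac13)$ | $-\zeta u/3$ |
| $u=N-1$ | $(-\frac13,0)$ | at most $-u/3$ |
| $u-v=1$ | $\frac18(1,-1)$ | $-\zeta u/4+O(1)$ |
| $u=v$ | $\frac13(1,-1)$ | $-2\zeta u/3$ |

At $(N-1,0)$ the first two displacements add. At the exceptional sites $(N-1,N-2)$ and $(N-1,N-1)$, the components of the mean displacement sum to $-2/5$ and $-2/3$ respectively. There $\nabla q=2u(1,1)+O(\zeta u+1)$.

For small $\zeta$, the product is thus at most $-cu+C$ at every edge site. Hence $PG-G\le-c|p|^{1+\alpha}+C|p|^\alpha$ at edge sites far from the origin, and $PG-G\le C$ at the remaining ones. Combining this with (B.3), at every site

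$$PG-G\le-c|p|^\alpha+C\ell^\alpha.\tag{B.4}$$

The left side has mean zero under $\phi$, so

$$\sum_s\phi(s)|s|^\alpha\le C\ell^\alpha.\tag{B.5}$$

**Configuration entropy.** Gibbs' inequality with weights $(1+|s|/\ell)^{-3}$, together with (B.5), gives

$$H(\phi)\le\log\sum_s(1+|s|/\ell)^{-3}+3\sum_s\phi(s)\log(1+|s|/\ell)\le2\log\ell+C.$$

Thus $D\ge2\log(N/\ell)-C_2$ for a constant $C_2\ge0$. Choose $\ell$ so that $2\log(N/\ell)=D_0+C_2$. The condition $\ell\ge\ell_0$ holds when $D_0\le\log|\mathcal C|-C$. Then $D\ge D_0$, and (B.2) gives the bound on $K$ in (4.2). This proves Theorem 1(b). ∎

## Appendix C. Different policies with the same stationary law

Let Bob be random. For each pair of sites $s=(u,v)$ and $s^+=(u+1,v)$ with $u-v\ge2$, set

$$J(s)=\min\{\phi(s)\,\pi_0(+1|s),\ \phi(s^+)\,\pi_0(-1|s^+)\}.$$

To obtain $\pi_\lambda$, make two changes for every such pair:

- At $s$, move probability $\lambda J(s)/\phi(s)$ from action $+1$ to action $0$.
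- At $s^+$, move probability $\lambda J(s)/\phi(s^+)$ from action $-1$ to action $0$.

No entry loses more than a fraction $\lambda$ of its value, so $\pi_\lambda$ is $(1-\lambda)\delta$-soft.

No crossing can occur from $s$ or $s^+$, and Bob's next position has the same law at both sites. Start the chain from $\phi$. The first change diverts mass $\lambda J(s)$ from column $u+1$ to column $u$. The second diverts the same mass in the opposite direction, with the same law for Bob. The two effects cancel, so $\phi$ is stationary for $\pi_\lambda$.

Now suppose that $K(\pi_0)=o(N^2)$. By (3.5) and Markov's inequality, at all but $o(N^2)$ sites both $k$ and $\mathcal E$ are $o(1)$ at the site and at its neighbours. Away from the edges, $\pi_0$ is then uniform up to $o(1)$, and neighbouring values of $\phi$ have ratio $1+o(1)$. At these sites

$$\pi_\lambda=\Big(\frac{1-\lambda}3,\frac{1+2\lambda}3,\frac{1-\lambda}3\Big)+o(1).$$

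This gives (5.2) and proves Theorem 2(a).

For part (b), fix a target $(\sigma,\sigma')\in[0,1]^2$. Apply Theorem 1(b) with $\delta=1/4$ and $D_0=\min\{(1-\sigma)\log|\mathcal C|,\ \log|\mathcal C|-C\}$. By Theorem 1(a), the resulting policy satisfies

$$D_0\le D\le\frac{6+\varepsilon}{6-\varepsilon}\,D_0+C.$$

Letting $\varepsilon\to0$ slowly enough as $N\to\infty$, we get $S_T\to\sigma$ and $K=O(\log N)$.

Now replace this policy by $\pi_\lambda$, which leaves $S_T$ unchanged. The limit in (5.2) takes every value in $(0,1]$ as $\lambda$ ranges over $[0,1)$, so we can arrange $S_S\to\sigma'$. For $\sigma'=0$, let $\lambda\to1$ slowly. ∎
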